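\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,height=8.6in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{t_{\mathrm{cov}}}

\begin{document}
\title[Multiple-cover times of Markov chains]{A comparison principle and sharp bounds for multiple-cover times of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

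\begin{abstract}
A multiple-cover time is the first time at which a Markov chain has visited each state a prescribed number of times. Holmes and Peres showed that its mean decreases under a uniform speed-up of the chain, and that other speed-ups can increase it. We determine exactly which changes of the chain help. All mean multiple-cover times of one irreducible chain are bounded by those of another if and only if the stationary laws agree and the mean hitting times are ordered. This follows from an exact identity of Slepian type for occupation vectors, which does not require reversibility. We deduce a Rayleigh monotonicity principle for multiple-cover times of reversible chains and, by Poissonian sampling, a comparison theorem for Markov processes with local times. We also close the gap left by Chan, Ding and Li in the order of the $k$-cover time. Their formula for reversible chains fails for general chains on $n$ states, and the largest possible discrepancy is of order $\log n/\log\log n$.

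\medskip
\noindent MSC 2020 Subject Classifications: 60J10, 60J27, 60J55, 60E15.
\end{abstract}
\maketitle

\section{Introduction}

Hitting times and cover times are among the basic measures of how quickly a Markov chain explores its state space, and they appear in the analysis of algorithms, in statistics and in the study of random fields. Mean hitting times solve a linear system. Cover times depend on the joint law of all hitting times and are much harder to control. General accounts are given by Aldous and Fill~\cite{AF} and by Levin and Peres~\cite{LP}.

The two kinds of quantities are related by several estimates. Matthews~\cite{M} bounded the mean cover time in terms of the smallest and largest mean hitting times. For reversible chains, Ding, Lee and Peres~\cite{DLP} determined it up to universal constants through the Gaussian free field. Their theorem lets one compare the cover times of two chains, but only up to such constants.

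In many applications one visit to each state is not enough. Winkler and Zuckerman~\cite{WZ} considered the time needed to visit every state many times. More generally, given a vector of demands $\bk=(k_v)$, let $\sigma(\bk)$ be the first time at which every state $v$ has been visited $k_v$ times. A faster chain reaches the states sooner, but it also collects fewer visits before leaving them, so it is not clear how $\sigma(\bk)$ depends on the chain.

Holmes and Peres~\cite{HP} recently proved that the mean of $\sigma(\bk)$ for the lazy chain $(1-q)I+qP$ is decreasing in $q$, together with the analogous statement when all rates of a continuous-time chain are multiplied by the same factor. Their proof uses the exchangeability of excursions. They also gave examples in which all rates are raised, by different factors, and the mean goes up. This leaves the question of which changes of a chain do reduce its multiple-cover times.

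A second question comes from the work of Chan, Ding and Li~\cite{CDL} on learning a chain from one trajectory. They studied the $k$-cover time $\tc^{(k)}$, which is the mean of $\sigma(k,\dots,k)$ from the worst initial state. For reversible chains they proved that
\begin{equation}\label{eq:CDL}
\tc^{(k)}\asymp \tc+k/\pi_*,
\end{equation}
where $\tc=\tc^{(1)}$ and $\pi_*$ is the smallest stationary probability. For general irreducible chains they obtained \eqref{eq:CDL} only up to logarithmic factors, and it remained open whether any loss is necessary.

In this paper we answer both questions. For the first, we show that all mean multiple-cover times of $P'$ are at most those of $P$ if and only if the two chains have the same stationary law and all mean hitting times of $P'$ are at most those of $P$ (Theorem~\ref{thm:char}). No constant is lost and neither chain has to be reversible. For reversible chains started from stationarity, any increase of the Dirichlet form helps (Theorem~\ref{thm:rayleigh}). The comparison extends to Markov processes with local times (Theorem~\ref{thm:cont}). For the second question, we show that \eqref{eq:CDL} is false without reversibility, and that the largest ratio of its two sides over chains with $n$ states is of order $\log n/\log\log n$ (Theorem~\ref{thm:order}).

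The comparison results rest on an identity (Theorem~\ref{thm:identity}). It writes the difference between the values of an occupation functional for two chains as a linear combination of the differences between their mean hitting times. The coefficients are averages of first and mixed second differences of the functional, evaluated along independent runs of the two chains. This resembles Slepian's inequality~\cite{S} and the supermodular ordering of Gaussian vectors~\cite{MS}; see Eisenbaum~\cite{E} for inequalities of that type for permanental vectors. In contrast with the Gaussian argument, we do not interpolate between the two laws.

The argument has three stages. We first prove the identity for exponential functionals, where it is a statement about the Feynman--Kac resolvents of killed chains (see~\cite{FP} for background). Extracting coefficients then gives the general discrete case. Finally, we replace local times by Poisson counts of high intensity and pass to the limit. Poisson approximations of this kind are also used in~\cite{HP}, in the form of uniformization, and by Noba and P\'erez~\cite{NP}, who apply them to the Revuz measure of an additive functional.

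Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:occ} introduces occupation functionals. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:aux} treats exponential functionals, Poissonian sampling and lower tails of visit counts, and Section~\ref{sec:proofs} contains the proofs of the theorems. The facts we need about reversible chains are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The set $V$ is finite, with $n=|V|\geq2$. The unit vectors of $\R^V$ are $\be_v$, and $\one$ is the vector of ones. Inequalities between vectors or matrices are entrywise. For a matrix $A$ and probability vectors $\mu,\nu$, we put $A(\mu,b)=\sum_a\mu_aA(a,b)$ and $A(\mu,\nu)=\sum_bA(\mu,b)\nu_b$. When two processes are compared, objects attached to the second carry a prime.

\subsection{Markov chains with step durations}
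A \emph{timed chain} is a pair $(P,\tau)$, where $P$ is an irreducible transition matrix on $V$ and $\tau:V\to(0,\infty)$. We think of $\tau(v)$ as the mean duration of a step from $v$. Let $(X_t)_{t\in\N_0}$ be the chain, and let $m$ be the invariant measure of $P$ normalized by $\sum_vm_v\tau(v)=1$. An ordinary chain has $\tau\equiv1$, and then $m$ is the stationary law $\pi$.

For $j\in\N$, let $S_v(j)$ be the step at which the $j$th visit to $v$ occurs, counting a visit at step $0$. The mean hitting times are
\[
H(a,b)=\E_a\Big[\sum_{0\leq t<S_b(1)}\tau(X_t)\Big],\qquad a,b\in V,
\]
so that $H(b,b)=0$. The mean number of visits to $v$ during an excursion from $b$ is $m_v/m_b$. Hence the mean duration of such an excursion is $1/m_b$, and
\begin{equation}\label{eq:jth}
\E_a\Big[\sum_{0\leq t<S_b(j)}\tau(X_t)\Big]=H(a,b)+\frac{j-1}{m_b}.
\end{equation}
Conditioning on the first step gives the Poisson equation
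\begin{equation}\label{eq:poisson}
(I-P)H(\cdot,b)=\tau-\frac{\be_b}{m_b}.
\end{equation}
For $\bk\in\N^V$, the \emph{multiple-cover time} is $\sigma(\bk)=\max_vS_v(k_v)$. It has finite mean by \eqref{eq:jth}.

\subsection{Markov processes with local times}\label{sec:lt}
Let $X$ be a Hunt process, and let $F$ be a finite or countable set of at least two states. Put $T_v=\inf\{t\geq0:X_t=v\}$ and $H(a,b)=\E_a[T_b]$. We say that $X$ satisfies condition (L) on $F$ if $H$ is finite on $F\times F$, each $v\in F$ is regular for itself, and the inverse local time at $v$ has finite mean under $\p_v$. For local times we refer to \cite[Section V.3]{BG}. We normalize the local time $L^v$ so that its inverse $\eta_v(r)=\inf\{t:L^v_t>r\}$ satisfies $\E_v[\eta_v(r)]=r$. For each $r\geq0$ we have $X_{\eta_v(r)}=v$ almost surely. Also $\eta_v(0)=T_v$ almost surely, and
\begin{equation}\label{eq:eta}
\E_x[\eta_v(r)]=H(x,v)+r,\qquad x,v\in F.
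\end{equation}
For demands $\ell\in[0,\infty)^F$, the multiple-cover time is
\[
\theta(\ell)=\sup_{v\in F}\eta_v(\ell_v).
\]
An irreducible continuous-time chain on $V$ satisfies (L) on $V$, and $L^v_t$ is the time spent at $v$ up to time $t$, divided by $\pi_v$. Thus $\theta(\ell)$ is almost surely the time needed to visit every $v$ and spend time $\pi_v\ell_v$ there.

\subsection{Reversible chains}
Consider an irreducible chain on $V$ that is reversible with respect to $\pi$. Its Dirichlet form is $\cE(f)=\langle f,(I-P)f\rangle_\pi$ in discrete time, and $\cE(f)=-\langle f,Qf\rangle_\pi$ in continuous time with generator $Q$. Put $\kappa(a,b)=H(a,b)+H(b,a)$ and $g(b)=H(\pi,b)$. The following facts are classical (see \cite[Chapter 3]{AF}). A short proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:rev}
For a reversible chain, $2H(a,b)=\kappa(a,b)+g(b)-g(a)$. Moreover, with suprema taken over non-constant $f$,
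\[
\kappa(a,b)=\sup_f\frac{(f(a)-f(b))^2}{\cE(f)},\qquad g(b)=\sup_f\frac{(\pi(f)-f(b))^2}{\cE(f)}.
\]
\end{lemma}

\section{Occupation functionals of Markov chains}\label{sec:occ}

The occupation vector of a timed chain is $N_t=\sum_{s=0}^t\be_{X_s}$. Call a function $\Psi:\N_0^V\to\R$ \emph{admissible} if it is bounded and there is $K\in\N$ such that $\Psi(\bc)=0$ whenever $\min_vc_v\geq K$. For an initial law $\mu$, define the occupation functional
\[
J(\mu,\Psi)=\E_\mu\Big[\sum_{t\geq0}\tau(X_t)\Psi(N_t)\Big].
\]
Write $\nabla_a\Psi(\bc)=\Psi(\bc+\be_a)-\Psi(\bc)$. The function $\Psi$ is \emph{non-increasing} if $\nabla_a\Psi\leq0$ for all $a$, and \emph{submodular} if $\nabla_a\nabla_b\Psi\leq0$ for all $a\neq b$. No condition is imposed on $\nabla_a\nabla_a\Psi$.

The main example is
\begin{equation}\label{eq:psik}
\Psi_\bk(\bc)=1-\prod_{v\in V}1_{\{c_v\geq k_v\}},\qquad\text{for which}\qquad
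J(\mu,\Psi_\bk)=\E_\mu\Big[\sum_{0\leq t<\sigma(\bk)}\tau(X_t)\Big].
\end{equation}
This function is admissible and non-increasing. It is submodular because, for $a\neq b$,
\[
-\nabla_a\nabla_b\Psi_\bk(\bc)=1_{\{c_a=k_a-1\}}1_{\{c_b=k_b-1\}}\prod_{v\neq a,b}1_{\{c_v\geq k_v\}}.
\]
Another example with these three properties is $\Psi(\bc)=\min\{r,\#\{v:c_v<k_v\}\}$, where $r\in\{1,\dots,n\}$. When $\tau\equiv1$, its occupation functional is the expected sum of the $r$ largest of the times $S_v(k_v)$.

\section{Main results}\label{sec:main}

We first state the results for discrete time. We then turn to processes with local times and to reversible chains, and finish with the order of the $k$-cover time.

\begin{theorem}\label{thm:char}
Let $P$ and $P'$ be irreducible transition matrices on $V$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E_x[\sigma'(\bk)]\leq\E_x[\sigma(\bk)]$ for all $x\in V$ and $\bk\in\N^V$.
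\item[(ii)] $\pi'=\pi$ and $H'\leq H$.
\end{enumerate}
\end{theorem}

\begin{remark}
The chain $(1-q)I+qP$ has stationary law $\pi$ and mean hitting times $H/q$. Hence Theorem~\ref{thm:char} contains the monotonicity in \cite[Theorem 1.1]{HP}, apart from its strictness. By \cite[Section 5.1]{HP}, the ordering of means cannot be improved to stochastic domination.
\end{remark}

To state the identity behind Theorem~\ref{thm:char}, let $(P,\tau)$ and $(P',\tau')$ be timed chains with $m'=m$, and put $D=H-H'$. Fix an initial law $\mu$. Under $\E_{\mu,b}$ the chains $X$ and $X'$ are independent, $X_0$ has law $\mu$, and $X'_0=b$. Define
\begin{align*}
\alpha(a)&=-\E_\mu\Big[\sum_{s\geq0}1_{\{X_s=a\}}\nabla_a\Psi(N_s-\be_a)\Big],\\
\beta(b)&=-m_b\,\E_b\Big[\sum_{t\geq0}\tau'(X'_t)\nabla_b\Psi(N'_t-\be_b)\Big],\\
w(a,b)&=-m_b\,\E_{\mu,b}\Big[\sum_{s,t\geq0}1_{\{X_s=a\}}\tau'(X'_t)\nabla_a\nabla_b\Psi(N_s-\be_a+N'_t-\be_b)\Big],\qquad a\neq b.
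\end{align*}

\begin{theorem}\label{thm:identity}
Assume that $m'=m$. For every admissible $\Psi$, the quantities above are finite and
\begin{equation}\label{eq:identity}
J(\mu,\Psi)-J'(\mu,\Psi)=\sum_b\beta(b)D(\mu,b)+\sum_{a\neq b}w(a,b)D(a,b).
\end{equation}
In addition,
\begin{equation}\label{eq:flow}
\alpha(v)=\beta(v)+\sum_{a\neq v}w(a,v)-\sum_{b\neq v}w(v,b),\qquad v\in V.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:compare}
Assume that $m'=m$ and that there is $\delta:V\to[0,\infty)$ with
\begin{equation}\label{eq:gauge}
D(\mu,b)\geq\delta(b)\quad\text{and}\quad D(a,b)\geq\delta(b)-\delta(a)\qquad\text{for all }a,b\in V.
\end{equation}
Then $J'(\mu,\Psi)\leq J(\mu,\Psi)$ for every admissible, non-increasing and submodular $\Psi$. In particular, if $H'\leq H$, this holds for every $\mu$.
\end{corollary}

\begin{proof}
For such $\Psi$, the weights $\alpha$, $\beta$ and $w$ are non-negative. By \eqref{eq:identity}, \eqref{eq:gauge} and \eqref{eq:flow},
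\[
J(\mu,\Psi)-J'(\mu,\Psi)\geq\sum_b\beta(b)\delta(b)+\sum_{a\neq b}w(a,b)\big(\delta(b)-\delta(a)\big)=\sum_v\alpha(v)\delta(v)\geq0.
\]
For the last assertion take $\delta=0$.
\end{proof}

\subsection{Processes with local times}
When the demands are expressed in local time, no relation between the stationary laws is needed. The two processes may even have different state spaces, provided that both contain $F$.

\begin{theorem}\label{thm:cont}
Let $X$ and $X'$ satisfy {\rm(L)} on $F$, and let $\lambda>0$. If $H'\leq\lambda H$ on $F\times F$, then
\begin{equation}\label{eq:cont}
\E_x[\theta'(\lambda\ell)]\leq\lambda\,\E_x[\theta(\ell)]\qquad\text{for all }x\in F\text{ and }\ell\in[0,\infty)^F.
\end{equation}
If $F$ is finite, the converse also holds.
\end{theorem}

\begin{remark}
Let $|F|=n$, and let $\theta^{h}$ refer to the chain on $F$ that jumps to each other state at rate $1/h$. All its mean hitting times between distinct states equal $h$. If $h_-\leq H(a,b)\leq h_+$ for $a\neq b$, with $h_->0$, then
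\[
\E_x[\theta^{h_-}(\ell)]\leq\E_x[\theta(\ell)]\leq\E_x[\theta^{h_+}(\ell)].
\]
Since $\E_x[\theta^h(0)]=h\sum_{j=1}^{n-1}1/j$, this is the sharp extension of the bounds of Matthews~\cite{M} to arbitrary demands.
\end{remark}

\begin{remark}\label{rem:cycle}
Raising rates can hurt even if the stationary law is preserved. On $\Z/3\Z$, let the chain jump forwards at rate $1$ and backwards at rate $\varepsilon$. Then $H(0,1)=(1+2\varepsilon)/(1+\varepsilon+\varepsilon^2)$, which is larger for $0<\varepsilon<1$ than for $\varepsilon=0$. By the converse in Theorem~\ref{thm:cont}, some mean multiple-cover time is larger too.
\end{remark}

\subsection{Rayleigh monotonicity}
For reversible chains started from stationarity, the effect in Remark~\ref{rem:cycle} cannot occur.

\begin{theorem}\label{thm:rayleigh}
Consider two irreducible chains on $V$ that are reversible with respect to the same law $\pi$.
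\begin{enumerate}
\item[(i)] In discrete time, if $\cE'(f)\geq\cE(f)$ for all $f$, then $\E_\pi[\sigma'(\bk)]\leq\E_\pi[\sigma(\bk)]$ for all $\bk\in\N^V$.
\item[(ii)] In continuous time, if $\lambda>0$ and $\lambda\cE'(f)\geq\cE(f)$ for all $f$, then $\E_\pi[\theta'(\lambda\ell)]\leq\lambda\,\E_\pi[\theta(\ell)]$ for all $\ell\in[0,\infty)^V$.
\end{enumerate}
\end{theorem}

The hypothesis of (i) holds when $P'$ dominates $P$ off the diagonal, which is the ordering of Peskun~\cite{P}. With $\lambda=1$, part (ii) applies to any increase of the conductances $\pi_aQ(a,b)$, by factors that may depend on the edge. Since $\theta'$ is non-decreasing in the demands, (ii) also shows that Dirichlet forms that agree within a factor $\lambda\geq1$ give stationary mean multiple-cover times that agree within the same factor.

\subsection{The order of the $k$-cover time}
For an irreducible transition matrix and $k\in\N$, put $\tc^{(k)}=\max_x\E_x[\sigma(k\one)]$, $\tc=\tc^{(1)}$ and $\pi_*=\min_v\pi_v$. By monotonicity and \eqref{eq:jth}, $\tc^{(k)}\geq\max\{\tc,(k-1)/\pi_*\}$. Also $1/\pi_*\leq1+\tc\leq 2\tc$. Thus only the upper bound in \eqref{eq:CDL} is in question.

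\begin{theorem}\label{thm:order}
\begin{enumerate}
\item[(i)] For every irreducible chain on $n\geq2$ states and every $k\in\N$,
\begin{equation}\label{eq:upper}
\tc^{(k)}\leq 6\,\tc+\frac{45\,k}{\pi_*}+\frac{17\,\tc\log(2n)}{\log\big(e+k^{-1}\pi_*\tc\log(2n)\big)}.
\end{equation}
\item[(ii)] There are universal constants $c,C>0$ such that, for all $n\geq e^{e^2}$,
\[
c\,\frac{\log n}{\log\log n}\leq\sup_{P,k}\frac{\tc^{(k)}}{\tc+k/\pi_*}\leq C\,\frac{\log n}{\log\log n},
\]
where the supremum is over all irreducible $P$ on $n$ states and all $k\in\N$.
\end{enumerate}
\end{theorem}

\section{Some preliminary results}\label{sec:aux}

This section contains the three ingredients of the proofs. Section~\ref{sec:exp} establishes Theorem~\ref{thm:identity} for exponential functions. Section~\ref{sec:sampling} approximates a process with local times by timed chains. Section~\ref{sec:tail} gives the estimate needed for Theorem~\ref{thm:order}.

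\subsection{The identity for exponential functionals}\label{sec:exp}
For $z\in(0,1)^V$, write $z^{\bc}=\prod_vz_v^{c_v}$. The function $\bc\mapsto z^\bc$ is not admissible, but all the series defining $J$, $J'$, $\alpha$, $\beta$ and $w$ converge geometrically for it.

\begin{proposition}\label{prop:exp}
Assume that $m'=m$. Then \eqref{eq:identity} and \eqref{eq:flow} hold for $\Psi(\bc)=z^\bc$, for every $z\in(0,1)^V$.
\end{proposition}

\begin{proof}
(i) We first compute the weights. Let $Z$ and $W$ be the diagonal matrices with entries $z_v$ and $W_v=(1-z_v)/z_v$. Put
\[
R(x,a)=\E_x\Big[\sum_{s\geq0}1_{\{X_s=a\}}z^{N_s}\Big],\qquad\text{so that}\qquad R=\sum_{s\geq0}(ZP)^sZ=(W+I-P)^{-1}.
\]
Define $R'$ in the same way, and set $u=R\tau$ and $u'=R'\tau'$. Regarding $\mu$ as a row vector, we have $J(\mu,\Psi)=\mu u$ and $J'(\mu,\Psi)=\mu u'$. Since $\nabla_a\Psi=-(1-z_a)\Psi$, the definitions and the independence of $X$ and $X'$ give
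\begin{equation}\label{eq:weights}
\alpha=\mu RW,\qquad\beta(b)=m_bW_bu'(b),\qquad w(a,b)=-\alpha(a)\beta(b).
\end{equation}

Both $\alpha$ and $\beta$ are probability vectors. For $\alpha$, note that $RW\one=R(W+I-P)\one=\one$. For $\beta$, multiply $(W+I-P')u'=\tau'$ on the left by $m$, and use $mP'=m$ and $m\tau'=1$. The right-hand side of \eqref{eq:flow} is therefore
\[
\beta(v)-(1-\alpha(v))\beta(v)+\alpha(v)(1-\beta(v))=\alpha(v).
\]

(ii) Next we express $u'$ through $H'$. By \eqref{eq:poisson} for the second chain and \eqref{eq:weights},
\[
(I-P')\sum_b\beta(b)H'(\cdot,b)=\tau'-Wu'=(I-P')u'.
\]
As $P'$ is irreducible, $u'-\sum_b\beta(b)H'(\cdot,b)$ is constant. Integrating it against $\alpha-\mu$, which has total mass zero, we obtain
\begin{equation}\label{eq:second}
\alpha u'-\mu u'=H'(\alpha,\beta)-H'(\mu,\beta).
\end{equation}

(iii) By \eqref{eq:poisson} for the first chain,
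\[
H(\cdot,b)=R(W+I-P)H(\cdot,b)=RWH(\cdot,b)+u-\frac{R\be_b}{m_b}.
\]
Integrating against $\mu$ gives
\[
H(\mu,b)=H(\alpha,b)+\mu u-\frac{\alpha(b)}{m_bW_b}.
\]
Multiply by $\beta(b)=m_bW_bu'(b)$ and sum over $b$. The result is
\begin{equation}\label{eq:first}
\mu u-\alpha u'=H(\mu,\beta)-H(\alpha,\beta).
\end{equation}
Adding \eqref{eq:second} and \eqref{eq:first} yields $\mu u-\mu u'=D(\mu,\beta)-D(\alpha,\beta)$. Since $D$ vanishes on the diagonal, this is \eqref{eq:identity}, by \eqref{eq:weights}.
\end{proof}

\subsection{Poissonian sampling of local times}\label{sec:sampling}
Let $X$ satisfy (L) on a finite set $F$ and start in $F$. Fix $\gamma>0$. For each $v\in F$, let $\Gamma_v(1)<\Gamma_v(2)<\cdots$ be the points of a Poisson process of rate $\gamma$, these processes being independent of each other and of $X$. We call the times $\eta_v(\Gamma_v(j))$, $j\in\N$, the \emph{marks} of $v$.

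Almost surely, $X$ is at $v$ at each mark of $v$, so marks of different states are distinct. Since local times are continuous and finite, the marks of one state are positive, distinct and tend to infinity. List all marks as $\zeta_1<\zeta_2<\cdots$, put $\zeta_0=0$, and let $Y_i=X_{\zeta_i}$.

\begin{lemma}\label{lem:sampling}
The sequence $Y$ is an irreducible Markov chain on $F$. With $\tau^\gamma(v)=\E_v[\zeta_1]$, it is a timed chain whose invariant measure and mean hitting times are
\begin{equation}\label{eq:sampled}
m^\gamma_b=\gamma,\qquad H^\gamma(a,b)=H(a,b)+\gamma^{-1}1_{\{a\neq b\}}.
\end{equation}
For $\ell\in[0,\infty)^F$, put $k^\gamma_v=\lfloor\gamma\ell_v\rfloor+2$. Then, for every initial law $\mu$ on $F$, the occupation functional of this timed chain satisfies
\begin{equation}\label{eq:limit}
\lim_{\gamma\to\infty}J^\gamma(\mu,\Psi_{\bk^\gamma})=\E_\mu[\theta(\ell)].
\end{equation}
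\end{lemma}

\begin{proof}
Almost surely, $\eta_v$ is continuous at every $\Gamma_v(j)$. The marks of $v$ are therefore the jump times of a Poisson process of rate $\gamma$ run with the clock $L^v$. We use the strong Markov property, the additivity of local times and the lack of memory of the Poisson processes. Given the path and the marks up to $\zeta_i$, the path and the marks after $\zeta_i$ have the law that they have under $\p_{Y_i}$. Thus $Y$ is a Markov chain, and for every stopping time $S$ of $Y$,
\begin{equation}\label{eq:wald}
\E_x[\zeta_S]=\sum_{i\geq0}\E_x\big[(\zeta_{i+1}-\zeta_i)1_{\{i<S\}}\big]=\E_x\Big[\sum_{0\leq i<S}\tau^\gamma(Y_i)\Big].
\end{equation}
By \eqref{eq:eta}, the first mark of $b$ has mean $H(a,b)+1/\gamma$ under $\p_a$. This shows that $Y$ is irreducible and that $0<\tau^\gamma\leq1/\gamma$. In view of \eqref{eq:wald}, the case $a\neq b$ identifies $H^\gamma(a,b)$. The case $a=b$ shows that the mean duration $1/m_b^\gamma$ of an excursion of $Y$ from $b$ is $1/\gamma$. This proves \eqref{eq:sampled}.

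Under $\p_x$, the visit of $Y$ to $x$ at step $0$ is counted. Hence \eqref{eq:psik} and \eqref{eq:wald} give
\[
J^\gamma(\be_x,\Psi_{\bk^\gamma})=\E_x\Big[\max_{v\in F}\eta_v(G_v)\Big],\qquad G_v=\Gamma_v\big(k_v^\gamma-1_{\{v=x\}}\big).
\]
The process $\eta_v$ is non-decreasing and independent of $G_v$. By \eqref{eq:eta},
\[
\E_x\Big|\max_v\eta_v(G_v)-\theta(\ell)\Big|\leq\sum_v\E_x\big|\eta_v(G_v)-\eta_v(\ell_v)\big|=\sum_v\E|G_v-\ell_v|.
\]
Now $|\E [G_v]-\ell_v|\leq2/\gamma$ and $\operatorname{Var}(G_v)\leq(\gamma\ell_v+2)/\gamma^2$, so the last sum tends to zero. Averaging over $x$ proves \eqref{eq:limit}.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $X$ and $X'$ satisfy {\rm(L)} on a finite set $F$, and let $\mu$ be a law on $F$. Suppose that $D=H-H'$ satisfies \eqref{eq:gauge} on $F$ for some $\delta\geq0$. Then $\E_\mu[\theta'(\ell)]\leq\E_\mu[\theta(\ell)]$ for all $\ell\in[0,\infty)^F$.
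\end{proposition}

\begin{proof}
Sample both processes with the same intensity $\gamma$. By \eqref{eq:sampled}, the two timed chains have the same invariant measure, and their mean hitting times differ by exactly $D$. Apply Corollary~\ref{cor:compare} to $\Psi_{\bk^\gamma}$, and let $\gamma\to\infty$ using \eqref{eq:limit}.
\end{proof}

\subsection{Lower tails of visit counts}\label{sec:tail}
Here $\tau\equiv1$. The factorial in the next bound is the source of the factor $\log\log n$ in Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:tail}
Let $v\in V$ and $s,j,k\in\N$. Let $\xi_1,\dots,\xi_j$ be independent, each with the law of $N_{s-1}(v)$ under $\p_v$. Then
\[
\p(\xi_1+\dots+\xi_j\leq k)\leq\frac1{j!}\Big(\frac{k}{\pi_vs}\Big)^j.
\]
\end{lemma}

\begin{proof}
For real $y\geq0$, Markov's inequality and \eqref{eq:jth} give
\[
\p(\xi_1\leq y)=\p_v\big(S_v(\lfloor y\rfloor+1)\geq s\big)\leq\frac{y}{\pi_vs}.
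\]
Thus $\xi_1/(\pi_vs)$ stochastically dominates a uniform variable on $(0,1)$. The probability that $j$ independent uniform variables have sum at most $r$ is bounded by the volume $r^j/j!$ of the corresponding simplex.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:identity}}
Expand the differences $\nabla_a$, $\nabla_b$ and $\nabla_a\nabla_b$. Each of $J$, $J'$, $\alpha(a)$, $\beta(b)$ and $w(a,b)$ then becomes a finite linear combination of sums $\sum_{\bc}\omega(\bc)\Psi(\bc)$, where $\omega$ is a non-negative measure on $\N_0^V$ that does not depend on $\Psi$. For $w(a,b)$ these measures are
\[
\omega(\bc)=\E_{\mu,b}\Big[\sum_{s,t\geq0}1_{\{X_s=a\}}\tau'(X_t')1_{\{N_s-\be_a+N'_t-\be_b+\mathbf{d}=\bc\}}\Big],\qquad\mathbf{d}\in\{0,\be_a,\be_b,\be_a+\be_b\}.
\]
We claim that every such $\omega$ satisfies
\begin{equation}\label{eq:summable}
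\sum_\bc\omega(\bc)z^\bc<\infty\quad\text{for }z\in(0,1)^V,\qquad\qquad\omega\big(\{\bc:\min_vc_v<K\}\big)<\infty\quad\text{for }K\in\N.
\end{equation}
For the displayed measures, the first property holds because the coordinates of $\bc$ add up to at least $s+t$. For the second, note that $\bc\geq N_s-\be_a$ and $\bc\geq N'_t-\be_b$. Hence $\min_vc_v<K$ forces $s<\sigma((K+1)\one)$ and $t<\sigma'((K+1)\one)$. These two times are independent and integrable, which gives the second property. The measures arising from $J$, $J'$, $\alpha$ and $\beta$ involve a single chain and are treated in the same way.

By \eqref{eq:summable}, all the quantities are finite for admissible $\Psi$. Moreover, the difference between the two sides of \eqref{eq:identity} has the form $\sum_\bc A(\bc)\Psi(\bc)$, with coefficients $A(\bc)$ independent of $\Psi$. This representation holds, with absolute convergence, both for admissible and for exponential $\Psi$. By Proposition~\ref{prop:exp}, the power series $\sum_\bc A(\bc)z^\bc$ vanishes on $(0,1)^V$. Therefore $A\equiv0$, and \eqref{eq:identity} follows. The same argument proves \eqref{eq:flow}. \qed

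\subsection{Proof of Theorem~\ref{thm:char}}
That (ii) implies (i) is Corollary~\ref{cor:compare} with $\tau=\tau'\equiv1$ and $\Psi=\Psi_\bk$.

Assume (i), fix $x,b\in V$, and take $\bk=\one+(j-1)\be_b$. Then $\sigma(\bk)=\max\{\sigma(\one),S_b(j)\}$. As $S_b(j)\geq j-1$,
\[
0\leq\sigma(\bk)-S_b(j)\leq(\sigma(\one)-j+1)_+.
\]
By \eqref{eq:jth} and dominated convergence,
\[
\E_x[\sigma(\bk)]=H(x,b)+\frac{j-1}{\pi_b}+o(1)\qquad\text{as }j\to\infty,
\]
and likewise for $P'$. Comparing the leading terms gives $\pi'_b\geq\pi_b$ for all $b$, and hence $\pi'=\pi$. Comparing the constant terms then gives $H'(x,b)\leq H(x,b)$. \qed

\subsection{Proof of Theorem~\ref{thm:cont}}
The process $(X'_{\lambda t})_{t\geq0}$ has mean hitting times $H'/\lambda$ and normalized local times $\lambda^{-1}L'^{\,v}_{\lambda t}$. Its multiple-cover time for the demands $\ell$ is $\lambda^{-1}\theta'(\lambda\ell)$. We may therefore assume that $\lambda=1$.

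If $F$ is finite and $H'\leq H$, then \eqref{eq:cont} is Proposition~\ref{prop:cont} with $\delta=0$. If $F$ is countable, exhaust it by finite sets containing $x$ and use monotone convergence.

Conversely, let $F$ be finite and take $\ell=r\be_b$. Then $\theta(\ell)=\max\{\theta(0),\eta_b(r)\}$. The time $\theta(0)$ is integrable, and $\eta_b(r)\to\infty$ almost surely as $r\to\infty$. By \eqref{eq:eta} and dominated convergence, $\E_x[\theta(\ell)]=H(x,b)+r+o(1)$. The same holds for $X'$, so \eqref{eq:cont} implies $H'(x,b)\leq H(x,b)$. \qed

\subsection{Proof of Theorem~\ref{thm:rayleigh}}
In (ii), replace $Q'$ by $\lambda Q'$. By the scaling in the previous proof, this reduces the claim to $\lambda=1$. In both parts we then have $\cE'\geq\cE$, so Lemma~\ref{lem:rev} gives $\kappa'\leq\kappa$ and $g'\leq g$. Put $\delta=(g-g')/2\geq0$. By Lemma~\ref{lem:rev} again,
\[
D(\pi,b)=2\delta(b)\geq\delta(b),\qquad D(a,b)=\frac{\kappa(a,b)-\kappa'(a,b)}2+\delta(b)-\delta(a)\geq\delta(b)-\delta(a).
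\]
Thus \eqref{eq:gauge} holds with $\mu=\pi$. Part (i) follows from Corollary~\ref{cor:compare}, and part (ii) from Proposition~\ref{prop:cont}. \qed

\subsection{Proof of Theorem~\ref{thm:order}}
(i) Put $s=\lceil\tc\rceil$. Since $\tc\geq1$, we have $\tc\leq s\leq2\tc$. Write $y=k/(\pi_*\tc)$ and $\Lambda=\log(2n)$. We divide time into rounds, each consisting of one covering of $V$ followed by $s$ further steps:
\[
\rho_0=0,\qquad\rho_i=s+\min\big\{t\geq\rho_{i-1}:\{X_{\rho_{i-1}},\dots,X_t\}=V\big\}.
\]
Given the past, each round has mean length at most $3\tc$.

Fix $v$. Let $U_i$ be the first visit to $v$ at or after $\rho_{i-1}$, and let $\xi_i$ be the number of visits to $v$ in $[U_i,U_i+s)$. This interval is contained in $[\rho_{i-1},\rho_i)$. By the strong Markov property, the $\xi_i$ are independent and have the law in Lemma~\ref{lem:tail}. Using that lemma, a union bound and $j!\geq(j/e)^j$, we get for every initial state $x$
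\begin{equation}\label{eq:fail}
\p_x\big(\text{some state has fewer than $k$ visits in }[0,\rho_j)\big)\leq n\,(ey/j)^j.
\end{equation}

Set $r=\Lambda/y$ and $L=\log(e+r)\geq1$, and choose $j=\lceil e^2y+e\Lambda/L\rceil$. Then
\[
\log\frac{j}{ey}\geq\log\Big(e+\frac rL\Big)\geq\log\frac{e+r}{L}=L-\log L\geq\frac L2.
\]
Hence $j\log(j/(ey))\geq e\Lambda/2\geq\Lambda$, and the right-hand side of \eqref{eq:fail} is at most $1/2$.

Group the rounds into blocks of $j$. Given the past, each block has mean length at most $3j\tc$, and meets all the demands by itself with probability at least $1/2$. The $i$th block is therefore needed with probability at most $2^{1-i}$. Summing over $i$,
\[
\tc^{(k)}\leq6j\,\tc\leq6\,\tc\Big(1+e^2y+\frac{e\Lambda}{\log(e+\Lambda/y)}\Big).
\]
This gives \eqref{eq:upper}, because $6e^2<45$ and $6e<17$.

(ii) The functions $y\mapsto\Lambda/\log(e+\Lambda/y)$ and $y\mapsto y\log(e+\Lambda/y)$ are both increasing. Using the first for $y\leq1$ and the second for $y\geq1$, we find
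\[
\frac{\Lambda}{\log(e+\Lambda/y)}\leq\frac{\max\{1,y\}\,\Lambda}{\log(e+\Lambda)}.
\]
Together with \eqref{eq:upper}, this proves the upper bound.

For the lower bound, fix an integer $k\geq\log n$. Consider the chain on $\Z/n\Z$ with
\[
P(v,v+1)=\frac1k,\qquad P(v,v)=1-\frac1k.
\]
Here $\pi_*=1/n$ and $\tc=(n-1)k$, so $\tc+k/\pi_*\leq2nk$. Let $B_v$ be the number of the first $k-1$ visits to $v$ that are followed by a move. The decisions to move or stay at different visits are independent. Hence the $B_v$ are independent binomial variables with parameters $k-1$ and $1/k$; compare \cite[Proposition 2.1]{HP}.

Let $j=\lfloor\log n/\log\log n\rfloor$. Since $\log\log n\geq2$, we have $2j\leq\log n\leq k$. In particular $1\leq j\leq k-1$ and $(2j)^j\leq n$. Therefore
\[
\p(B_v\geq j)\geq\binom{k-1}{j}k^{-j}\Big(1-\frac1k\Big)^{k-1}\geq\frac1e\Big(\frac{k-1}{jk}\Big)^j\geq\frac{(2j)^{-j}}{e}\geq\frac1{en}.
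\]
It follows that $\p(\max_vB_v\geq j)\geq1-e^{-1/e}>3/10$.

If $B_v\geq j$, the chain goes around the cycle at least $j$ times before its $k$th visit to $v$. It then makes at least $jn$ moves by time $\sigma(k\one)$. By Wald's identity, the mean number of moves by that time is $\E_x[\sigma(k\one)]/k$. We conclude that
\[
\tc^{(k)}\geq\frac3{10}\,jnk\geq\frac{3j}{20}\Big(\tc+\frac k{\pi_*}\Big),
\]
which proves the lower bound. \qed

\appendix
\section{Proof of Lemma~\ref{lem:rev}}\label{app}

Let $A=I-P$ in discrete time and $A=-Q$ in continuous time. By reversibility, the form $\cE(f_1,f_2)=\langle f_1,Af_2\rangle_\pi$ is symmetric and non-negative definite. Write $H_b=H(\cdot,b)$. Conditioning on the first step or jump gives $AH_b=1$ off $b$, and the value at $b$ is determined by $\pi A=0$. Thus $AH_b=\one-\be_b/\pi_b$, and for every $f$,
\begin{equation}\label{eq:repr}
\cE(f,H_b)=\pi(f)-f(b),\qquad\cE(f,H_b-H_a)=f(a)-f(b).
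\end{equation}
Taking $f=H_a$ and using symmetry, we obtain $g(a)-H(b,a)=g(b)-H(a,b)$. This is the first assertion. Identity \eqref{eq:repr} also gives $\cE(H_b)=g(b)$ and $\cE(H_b-H_a)=\kappa(a,b)$. The two variational formulas now follow from \eqref{eq:repr} and the Cauchy--Schwarz inequality. Equality is attained at $f=H_b$ for $g(b)$, and at $f=H_b-H_a$ for $\kappa(a,b)$ when $a\neq b$. \qed

\end{document}
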